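\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}

\title{A chain-level construction of periodic twisted cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bunke, Schick and Spitzweck attach a periodization functor to a $U(1)$-gerbe
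over a locally compact stack, and show that the resulting twisted cohomology
satisfies $T$-duality. We give a short proof of both results, valid for
unbounded complexes. Two devices turn the operator to be inverted into a chain
map:
\begin{itemize}
\item an atlas which is stable under twisting by the Poincar\'e bundle,
\item the cubical singular complex.
\end{itemize}
The periodization is then a single mapping cone, and $T$-duality follows from
periodicity by a calculation on the two-torus.

One clause of the original statement has to be corrected. The tower whose
homotopy limit describes the periodization is defined only for homotopy
invariant coefficients, and we show that it has no natural extension to all
coefficients. The functor itself, its periodicity and $T$-duality are obtained
for all coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Periodic twisted cohomology}

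\subsubsection{}
If $\omega$ is a closed three-form on a manifold, then $d+\omega$ is a
differential on the $\Z/2$-graded space of forms. Its cohomology is invariant
under $T$-duality \cite{BEM}. In \cite{BSS}, Bunke, Schick and Spitzweck
construct a topological counterpart. The manifold becomes a locally compact
stack $X$, the form becomes a gerbe $f\colon G\to X$ with band $\TT:=U(1)$, and
the coefficients are a complex of sheaves. Their main result is that the
periodization of $Rf_*f^*$ can be made functorial in the coefficients and in
the gerbe. The purpose of this paper is to give a simpler proof. Our references
to \cite{BSS} are to the arXiv version.

\subsubsection{}\label{defD}
We recall what is to be periodized. Let $T:=\TT^2$, and fix a principal
$\TT$-bundle $\cP\to T$ whose Chern class is the orientation class. Every
projection $T\times Y\to Y$ is denoted by $r$. The objects of a gerbe can be
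twisted by torsors under its band, so that we have maps over $X$
\[
m\colon T\times G\to G,\quad m(t,x):=t^*\cP\otimes x,\qquad
\phi\colon T\times G\to T\times G,\quad \phi(t,x):=(t,m(t,x)).
\]
Here $\phi$ is an automorphism of the gerbe $T\times G\to T\times X$, and
$m=r\phi$. Morphisms of banded gerbes commute with twisting, by isomorphisms
which are compatible with composition and with $2$-morphisms.

Let $\DD(X)$ be the unbounded derived category of abelian sheaves on the site
$\bX$ of $X$ (see \ref{site}). We call $F\in\DD(X)$ \emph{homotopy invariant}
if $H^*(U;F)\to H^*([0,1]\times U;F)$ is bijective for all $U\in\bX$. These
objects form a full triangulated subcategory $\DD_h(X)$, which contains the
locally constant sheaves. On $\DD_h(X)$ one can integrate over tori (see
\ref{defint}) and define
\[
D_G\colon Rf_*f^*F\xrightarrow{\ m^*\ }Rf_*Rr_*r^*f^*F
\xrightarrow{\ \int_r\ }Rf_*f^*F[-2].
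\]
The periodization should be the homotopy limit of the tower
\begin{equation}\label{tower}
Rf_*f^*F\xleftarrow{D_G}Rf_*f^*F[2]\xleftarrow{D_G}Rf_*f^*F[4]
\xleftarrow{D_G}\cdots .
\end{equation}
The difficulty is that homotopy limits in a triangulated category are not
functorial.

\begin{theorem}\label{main}
To every gerbe $f\colon G\to X$ with band $\TT$ over a locally compact stack
one can associate a triangulated functor
$P_G\colon\DD(X)\to\DD_h(X)\subseteq\DD(X)$ with the following properties.
\begin{enumerate}
\item For $F\in\DD_h(X)$ the object $P_GF$ is the homotopy limit of
\eqref{tower}. More precisely, there is an exact triangle, natural in $F$,
\[
\Delta_G(F)\colon\quad P_GF\to\prod_{i\ge0}Rf_*f^*F[2i]
\xrightarrow{1-\hat D_G}\prod_{i\ge0}Rf_*f^*F[2i]\to P_GF[1],
\]
where $\hat D_G(x_i)_i=(D_Gx_{i+1})_i$.
\item A morphism of banded gerbes $v\colon H\to G$ over a map $u\colon Y\to X$
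with local sections induces a natural isomorphism
$P(v)\colon u^*P_G\to P_Hu^*$. It depends only on the $2$-isomorphism class of
$v$ over $u$ and respects identities and composition. For $F\in\DD_h(X)$ it
forms, together with the base change maps, an isomorphism
$u^*\Delta_G(F)\cong\Delta_H(u^*F)$.
\item For every $F\in\DD(X)$ the composition
\[
W\colon P_GF\to Rr_*r^*P_GF\xrightarrow{P(\phi)}Rr_*r^*P_GF
\xrightarrow{\int_r}P_GF[-2]
\]
is an isomorphism. Here $r^*P_G$ is identified with $P_{T\times G}\,r^*$ by
{\rm(2)}.
\end{enumerate}
\end{theorem}

\subsubsection{}
In \cite{BSS} the coefficients are bounded below, but $D_G$ and assertion (1)
are claimed without the hypothesis of homotopy invariance. In that generality
the claim is false: by Lemma \ref{counter}, no natural transformation on the
whole bounded below derived category extends $D_G$. The formula for $D_G$ in
\cite{BSS} uses the inverse of a projection formula map, and we show that this
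map is invertible exactly for $F\in\DD_h(X)$. Thus (1) covers all coefficients
for which that formula makes sense. None of our other assertions restricts $F$.

\subsection{$T$-duality}

\subsubsection{}\label{defJ}
Let $B$ be a locally compact stack. A $T$-duality diagram over $B$ consists of
principal $\TT$-bundles $\pi\colon E\to B$ and $\hat\pi\colon\hat E\to B$,
gerbes $G\to E$ and $\hat G\to\hat E$, and an isomorphism of gerbes
$\psi\colon p^*G\to\hat p^*\hat G$. Here $p,\hat p$ are the projections of
$E\times_B\hat E$. These data must satisfy a local condition, recalled in
\ref{local}. Theorem \ref{main}(2) allows us to define
\[
J:=\int_{\hat p}\circ\,P(\psi^{-1})\circ p^*\colon\quad
R\pi_*P_G\pi^*F\to R\hat\pi_*P_{\hat G}\hat\pi^*F[-1].
\]
The next theorem is the principal application in \cite{BSS}.

\begin{theorem}\label{tdual}
The map $J$ is an isomorphism for every $F\in\DD(B)$. In particular,
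$H^*(E;P_G\pi^*F)\cong H^{*-1}(\hat E;P_{\hat G}\hat\pi^*F)$.
\end{theorem}

We do not revisit the comparison with de Rham cohomology or the further
application to orbispaces in \cite{BSS}.

\subsection{Chain models}

\subsubsection{}
In \cite[Ch.~3]{BSS} the operator $D_G$ is represented by a zig-zag of
composites of flat, flabby and \v Cech resolutions, and each property of $P_G$
has to be traced through this zig-zag. It is needed because $m$ does not act on
a given atlas, and because integration does not take values in the resolution
from which it starts. We remove both obstacles. An atlas $A$ is replaced by
$\bigsqcup_{k\ge0}T^k\times A$, on which $m$ does act. A resolution is replaced
by its cubical singular complex, in which one integrates over a circle by
regarding it as one more coordinate of the cube. Then $D_G$ is an endomorphism
of one complex, and compatibility with pull-back is an equality of complexes.
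Verdier duality and the doubled $T$-duality diagrams of \cite{BSS} are not
needed. We use the definitions of \cite{BSS}, but none of its results.

\subsubsection{}
The maps $D_G$, $W$ and $J$ are due to \cite{BSS}. So are the comparison of two
atlases through their product and the observation that $W$ shifts the tower.
The \v Cech model of the push-forward comes from \cite{BSS07}. Enforcing
homotopy invariance by a singular complex is Suslin's construction, see
\cite{SV}. For sheaves on manifolds it is studied by Bunke, Nikolaus and
V\"olkl \cite{BNV}, who also show that sheafification preserves homotopy
invariance there. The reduction of $T$-duality to a calculation on one torus
goes back to Bunke and Schick \cite{BS}. Lind, Sati and Westerland \cite{LSW}
show, for ring spectra twisted over spaces, that $T$-duality amounts to the
invertibility of a Bott element. Section \ref{secT} follows the same principle.
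What we add is the chain model of $D_G$, together with the correction described
above.

\section{Sheaves on locally compact stacks}

\subsection{Models}

\subsubsection{}\label{site}
Locally compact spaces are Hausdorff and lie in a fixed universe. A stack $X$
on topological spaces is locally compact if it has an atlas $A$ such that $A$
and $A\times_XA$ are locally compact. For locally compact spaces $U,V$ over
$X$, the fibre product $U\times_XV$ is then a locally compact space, since
locally on $U\times V$ it is a pull-back of $A\times_XA\to A\times A$.

The site $\bX$ consists of the locally compact spaces $U\to X$ whose structure
map has local sections, with the topology of open coverings.\footnote{This
presupposes that open subsets of objects are objects. One can ensure it by
asking, here and for atlases, for local sections through every point of the
source. Alternatively one can admit all locally compact spaces over $X$.
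Everything below, including Lemma \ref{counter}, holds with either convention.}
If $u\colon Y\to X$ has local sections, then $(u^*F)(U)=F(U)$ for $U\in\bY$.
The functor $u^*$ is exact, and $u_*$ is its right adjoint.

Let $F_U$ denote the restriction of $F$ to the open subsets of $U\in\bX$. The
functor $F\mapsto F_U$ is exact. So is its left adjoint, which sends $\cF$ to
the sheafification of
$V\mapsto\bigoplus_{\varphi\in\Hom_\bX(V,U)}\Gamma(V,\varphi^{-1}\cF)$. Hence
restriction preserves K-injective complexes, and $H^*(U;F)$ is the ordinary
hypercohomology of $F_U$.

\subsubsection{}
Every complex of sheaves has a K-injective resolution \cite{Se}. A complex of
presheaves $C$ represents an object $F\in\DD(X)$ through its sheafification. We
call $C$ a \emph{model} of $F$ if $H^*(C(U))\to H^*(U;F)$ is bijective for all
$U\in\bX$. An \emph{equivalence} is a map of complexes of presheaves which is a
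quasi-isomorphism on every $U$. Thus the models are the complexes which admit
an equivalence to a K-injective complex of sheaves.

Shifts, cones and products of models are models of the corresponding objects of
$\DD(X)$, because this holds for K-injective complexes. By \ref{site}, the
functor $u^*$ preserves models. All our constructions on models will be
additive, commute with shifts and cones, and preserve equivalences. They
therefore induce triangulated functors on derived categories.

\subsection{The push-forward}

\subsubsection{}
Let $f\colon G\to X$ be a map of locally compact stacks with local sections. A
subscript $U$ on a stack over $X$ denotes base change to $U\in\bX$. A
\emph{relative atlas} is a representable map of stacks $A\to G$ such that each
$A_U$ is a locally compact space and an atlas of $G_U$. Every locally compact
atlas of $G$ is an example, and so is $G$ itself if $f$ is a fibre bundle.
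Write $A_U^\bullet$ for the \v Cech nerve of $A_U\to G_U$. For a complex of
presheaves $C$ on $\bG$ put
\[
\check C_A(C)(U):=\Tot C(A_U^\bullet),
\]
where the total complex is formed with products. The functor $\check C_A$
preserves equivalences.

\begin{lem}\label{cech}
If $C$ is a model of $K\in\DD(G)$, then $\check C_A(C)$ is a model of $Rf_*K$.
Let $fv=uf'$ be a commutative square of maps with local sections, and let
$A'\to A$ be a map of relative atlases over $v$. Then the induced map
$u^*\check C_A(C)\to\check C_{A'}(v^*C)$ represents the canonical map
$u^*Rf_*K\to Rf'_*v^*K$.
\end{lem}

\begin{proof}
We may assume that $C$ is K-injective. Then so is $f_*C$, because $f^*$ is
exact. Identify objects of a site with the sheaves of sets they represent. The
map $A_U\to f^*U$ is an epimorphism of sheaves on $\bG$ with \v Cech nerve
$A_U^\bullet$. Hence $\Z[A_U^\bullet]\to\Z[f^*U]$ is a resolution, and the
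augmentation
\[
(f_*C)(U)=\Hom(\Z[f^*U],C)\to\Hom(\Z[A_U^\bullet],C)=\check C_A(C)(U)
\]
is a quasi-isomorphism. For the second assertion choose a K-injective
resolution $v^*C\to C'$. The canonical map is represented by
$u^*f_*C\to f'_*C'$, and the augmentations intertwine it with
$u^*\check C_A(C)\to\check C_{A'}(C')$.
\end{proof}

In particular, if $C$ is a model of $F$, then $C(T\times-)$ is a model of
$Rr_*r^*F$.

\subsection{Homotopy invariance}

\subsubsection{}\label{hi}
Put $I:=[0,1]$. A complex of presheaves $C$ is \emph{homotopy invariant} if the
two maps $i_0^*,i_1^*\colon C(I\times U)\to C(U)$ agree on cohomology for all
$U$. Equivalently, $C(U)\to C(Z\times U)$ is a quasi-isomorphism for $Z=I$, or
for every contractible locally compact $Z$. Thus $F\in\DD_h(X)$ if and only if
its models are homotopy invariant.

The subcategories $\DD_h$ are preserved by products and pull-backs. They are
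preserved by $Rf_*$ as well, by Lemma \ref{cech} and the identity
$A^\bullet_{I\times U}=I\times A^\bullet_U$. For a model $C$ the condition is
local in $U$, since $C\to C(I\times-)$ is a map of models. So if $f$ is a
gerbe, then $F$ is homotopy invariant if and only if $f^*F$ is.

\begin{prop}[proved in \ref{pfproj}]\label{proj}
For $F\in\DD(X)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is represented by a homotopy invariant complex of presheaves,
not necessarily a model.
\item[(b)] The map $Rq_*\Z\otimes^LF\to Rq_*q^*F$ is an isomorphism for every
locally trivial torus bundle $q\colon Y\to X$.
\item[(c)] This map is an isomorphism for $r\colon T\times X\to X$.
\item[(d)] $F\in\DD_h(X)$.
\end{enumerate}
\end{prop}

\subsubsection{}\label{defint}
Let $q$ be an oriented bundle of $n$-dimensional tori and $F\in\DD_h(X)$. As in
\cite[\S6.5]{BSS}, the integration map is
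\[
\int_q\colon Rq_*q^*F\xleftarrow{\ \sim\ }Rq_*\Z\otimes^LF\to
R^nq_*\Z[-n]\otimes^LF=F[-n].
\]
It is natural in $F$ and compatible with shifts and pull-backs. For the trivial
bundle $r$ we have $Rr_*r^*F\cong H^*(T;\Z)\otimes F$, and $\int_r$ takes the
coefficient of the orientation class. The same holds for a trivial circle
bundle.

\subsubsection{}
In \cite[\S6.2]{BSS} the projection formula is asserted for all bounded below
$F$. The argument identifies $F_{Y_U}$ with the inverse image of $F_U$, which
is not correct for a sheaf of continuous functions, for example. The following
lemma shows that no other definition of $D_G$ avoids the problem. Let $f$ be
the gerbe $G=\cB\TT\to *$, and let $z\in H^2(G;\Z)$ be the Chern class of the
tautological bundle. Since $m^*z=z+c_1(\cP)$, we have $D_Gz=1$, in agreement
with \cite[\S2.2]{BSS}.

\begin{lem}\label{counter}
Every natural transformation $D\colon Rf_*f^*\to Rf_*f^*[-2]$ defined on all
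bounded below objects of $\DD(*)$ satisfies $Dz=0$.
\end{lem}

\begin{proof}
Let $\underline\TT$ be the sheaf of continuous $\TT$-valued functions. The
exponential sequence gives a morphism $\beta\colon\underline\TT[-1]\to\Z$. We
have $z=\beta(\ell)$, where
$\ell\in H^1(G;\underline\TT)=H^2(G;\underline\TT[-1])$ is the class of the
tautological bundle. Now $D\ell$ lies in $H^0(G;\underline\TT[-1])=0$. Hence
$Dz=\beta(D\ell)=0$.
\end{proof}

\section{The periodization functor}

\subsection{The singular complex}

\subsubsection{}
Let $C$ be a complex of presheaves on $\bX$. For $1\le j\le k$ let $\epsilon_j$
be the endomorphism of $C(I^k\times U)$ induced by setting the $j$-th
coordinate to $0$. These are commuting idempotents, and we put
\[
S_kC(U):=C(I^k\times U)\Big/\sum_j\operatorname{im}\epsilon_j
\ \cong\ \operatorname{im}\prod_j(1-\epsilon_j).
\]
The \emph{singular complex} is $SC:=\bigoplus_{k\ge0}S_kC[k]$, with the
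differential
\[
d=(-1)^kd_C+\sum_{j=1}^k(-1)^j(\iota_{j,0}^*-\iota_{j,1}^*),
\]
where $\iota_{j,0},\iota_{j,1}\colon I^{k-1}\to I^k$ are the faces. It contains
$C=S_0C$, and $u^*SC=Su^*C$. Regarding an extra factor $I$ as the first
coordinate of the cube gives a natural map of degree $-1$,
\begin{equation}\label{stokes}
s\colon SC(I\times U)\to SC(U),\qquad\text{with}\qquad ds+sd=i_1^*-i_0^*.
\end{equation}

\begin{lem}\label{sing}
The functor $S$ preserves equivalences, and $SC$ is homotopy invariant. If $C$
is homotopy invariant, then $C\to SC$ is an equivalence.
\end{lem}

\begin{proof}
The complex $SC$ has an exhaustive increasing filtration with quotients
$S_kC[k]$, $k\ge0$. Each $S_kC$ is a natural summand of $C(I^k\times-)$, so $S$
preserves equivalences. Homotopy invariance of $SC$ follows from
\eqref{stokes}. If $C$ is homotopy invariant, then $\epsilon_j$ acts as the
identity on cohomology, and so $S_kC(U)$ is acyclic for $k\ge1$.
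\end{proof}

\subsubsection{}\label{defsigma}
Let $e\colon I\to\TT$ be the standard loop. Since $e(0)=e(1)$, equation
\eqref{stokes} shows that
\[
\tau:=s\circ e^*\colon SC(\TT\times-)\to SC[-1]
\]
is a chain map. Put $\sigma:=\pm\tau\circ\tau\colon SC(T\times-)\to SC[-2]$.
The sign is fixed once and for all so that the following holds.

\begin{lem}[proved in \ref{pfint}]\label{int}
If $C$ is a model of $F\in\DD_h(X)$, then $\sigma$ represents
$\int_r\colon Rr_*r^*F\to F[-2]$.
\end{lem}

It follows that $\int_r$ commutes with $Rf_*$. Indeed, for a homotopy invariant
model $C$ on $\bG$, the evident map $S\check C_A(C)\to\check C_A(SC)$ commutes
with $\sigma$ and with the equivalences from $\check C_A(C)$.

\subsection{Stable atlases}

\subsubsection{}
From now on $f\colon G\to X$ is a gerbe with band $\TT$. The stacks which are
representable over $G$ form an ordinary category, because $2$-isomorphisms over
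$G$ between their maps are unique. If $a\colon A\to G$ is such a stack, then so
is $T\times A$, with structure map $m\circ(\id_T\times a)$.

\begin{ddd}
A \emph{stable atlas} is a relative atlas $A\to G$ together with a map
$\mu\colon T\times A\to A$ over $G$. Morphisms of stable atlases are maps over
$G$ which commute with $\mu$.
\end{ddd}

\begin{lem}\label{stable}
Stable atlases exist, and any two of them have a product. If $v\colon H\to G$
is as in Theorem \ref{main}{\rm(2)}, then a stable atlas $A$ of $G$ pulls back
to a stable atlas $v^*A=A\times_GH$ of $H$.
\end{lem}

\begin{proof}
Choose a locally compact atlas $A_0\to G$ and put $A_{k+1}:=T\times A_k$, with
the structure map just described. Then $A:=\bigsqcup_{k\ge0}A_k$ is an atlas,
and we let $\mu$ be the inclusion
$T\times A=\bigsqcup_{k\ge1}A_k\subseteq A$. The product of $(A,\mu)$ and
$(A',\mu')$ is $A\times_GA'$ with the map $(\mu,\mu')$. The last assertion
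holds because $H\cong G\times_XY$ and $v$ commutes with $m$.
\end{proof}

\subsection{Construction and functoriality}

\subsubsection{}\label{constr}
Let $A$ be a stable atlas and $C$ a model of $F\in\DD_h(X)$. Since $\mu$ covers
$m$, it induces a map of \v Cech nerves $T\times A_U^\bullet\to A_U^\bullet$
over $U$. We put $M:=\check C_A(f^*SC)$ and define the chain map
\[
D_A\colon\ M(U)=\Tot SC(A_U^\bullet)\xrightarrow{\ \mu^*\ }
\Tot SC(T\times A_U^\bullet)\xrightarrow{\ \sigma\ }M(U)[-2].
\]
By Lemmas \ref{sing} and \ref{cech}, $M$ is a model of $Rf_*f^*F$ and $\mu^*$
represents $m^*$. By Lemma \ref{int}, applied on $G$, the second map represents
$Rf_*\int_r$. So $D_A$ represents $D_G$.

\begin{ddd}
With $\hat D_A(x_i)_i:=(D_Ax_{i+1})_i$ we set
\[
P^A(C):=\Cone\Bigl(1-\hat D_A\colon\prod_{i\ge0}M[2i]\to
\prod_{i\ge0}M[2i]\Bigr)[-1].
\]
\end{ddd}

By \ref{hi} this is a homotopy invariant model. We obtain a triangulated
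functor $P^A\colon\DD_h(X)\to\DD_h(X)$, and the cone sequence is a natural
triangle $\Delta_G(F)$ as required in Theorem \ref{main}(1).

\subsubsection{}
A morphism of stable atlases $\alpha\colon A'\to A$ induces a map of the
complexes $M$ which intertwines $D_A$ and $D_{A'}$. By Lemma \ref{cech} it
represents the identity of $Rf_*f^*F$. Hence it gives an isomorphism
$\alpha^*\colon P^A\to P^{A'}$ of functors on $\DD_h(X)$, compatible with the
triangles.

This isomorphism does not depend on $\alpha$. Indeed, the graph of $\alpha$ is
a section of $\mathrm{pr}_1\colon A'\times_GA\to A'$, so that
$\alpha^*=(\mathrm{pr}_1^*)^{-1}\mathrm{pr}_2^*$. Since any finitely many
stable atlases receive maps from a common one, the $\alpha^*$ extend uniquely
to a transitive system of isomorphisms between all the $P^A$. We identify these
functors accordingly and call the result $P_G$.

\subsubsection{}
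Let $v\colon H\to G$ be a morphism of gerbes over $u\colon Y\to X$. For
$U\in\bY$ we have $(v^*A)_U^\bullet=A_U^\bullet$ as simplicial spaces over $U$,
compatibly with $\mu$. Therefore
\[
u^*P^A(C)=P^{v^*A}(u^*C).
\]
This identity is natural in $C$ and $A$, and so defines $P(v)$. It respects
identities and composition because pull-back of atlases does. A
$2$-isomorphism $v\cong v'$ over $u$ gives an isomorphism of stable atlases
$v^*A\cong v'^*A$ which induces the identity of $A_U^\bullet$. Hence
$P(v)=P(v')$. On the complexes $M$ our identity represents the base change map,
by Lemma \ref{cech}. This proves Theorem \ref{main}(2) on $\DD_h(X)$.

\subsubsection{}\label{extend}
Now let $F\in\DD(X)$ be arbitrary. Choose a model $C$, and let $hF$ be the
object represented by $SC$. By Lemma \ref{sing} and Proposition \ref{proj},
this defines a triangulated functor $h\colon\DD(X)\to\DD_h(X)$, with a natural
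map $F\to hF$ which is an isomorphism on $\DD_h(X)$. Since $u^*S=Su^*$, both
the functor and the map commute with pull-backs. We extend $P_G$ to $\DD(X)$ by
$P_GF:=P_G(hF)$. Assertions (1) and (2) of Theorem \ref{main} are now proved.

\subsection{Periodicity}

\subsubsection{}
It remains to prove (3). By \ref{extend} we may assume $F\in\DD_h(X)$. By (2)
and the naturality of $\int_r$, the map $W$ is the first component of a
morphism of triangles
\[
\Delta_G(F)\to Rr_*r^*\Delta_G(F)\xrightarrow{\ \phi^*\ }
Rr_*r^*\Delta_G(F)\xrightarrow{\ \int_r\ }\Delta_G(F)[-2].
\]
On each factor $Rf_*f^*F[2i]$ this morphism is $\int_r\phi^*r^*=D_G$, because
$r\phi=m$ and $\int_r$ commutes with $Rf_*$ (see \ref{defsigma}).

Fix $U\in\bX$ and put $N^n:=H^n(U;Rf_*f^*F)$. The triangle gives exact
sequences
\[
0\to{\lim_i}^1N^{n-1+2i}\to H^n(U;P_GF)\to\lim_iN^{n+2i}\to0,
\]
where the transition maps of the towers are $D_G$. On the outer terms $W$ is
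induced by $D_G$, that is, by the transition maps themselves. The transition
maps of any tower induce isomorphisms from its $\lim$ and $\lim^1$ to those of
the shifted tower. By the five lemma $W$ is an isomorphism. This completes the
proof of Theorem \ref{main}. \qed

\section{$T$-duality}\label{secT}

\subsection{The local form of a $T$-duality diagram}

\subsubsection{}\label{local}
The universal diagram of \cite[\S4.1]{BSS} lives over $\cB\TT$. It has $E=*$
with the trivial gerbe, and $\hat E=\cB\TT\times\TT$ with a gerbe $\hat G$
whose class generates $H^3(\hat E;\Z)$. The fibre product of $E$ and $\hat E$
is a circle, so $\psi$ exists and is unique up to isomorphism. The data of
\ref{defJ} form a \emph{$T$-duality diagram} if, locally on every $U\in\bB$,
they are isomorphic to a pull-back of the universal ones.

Pull the universal diagram back along $*\to\cB\TT$. Both bundles become $\TT$,
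both gerbes become trivial, and $\psi$ becomes the twist by a line bundle on
$T$. This line bundle is the descent datum of $\hat G$ for the atlas
$\TT\to\cB\TT\times\TT$, whose space of arrows is $T$. Its Chern class is
therefore, up to sign, the image of the class of $\hat G$ under the suspension
isomorphism $H^3(\cB\TT\times\TT;\Z)\cong H^2(T;\Z)$. Hence it is a generator.
After reflecting the second circle if necessary, we have $\psi^{-1}\cong\phi$.

Every map $U\to\cB\TT$ factors locally through the point. So every $T$-duality
diagram is locally the product of the base with this \emph{standard diagram}.

\subsection{The $T$-duality transformation is an isomorphism}

\subsubsection{}
We prove Theorem \ref{tdual}. It suffices to show that $J$ is bijective on
$H^*(U;-)$ for all $U\in\bB$ over which the diagram is standard. By Theorem
\ref{main}(2) and \ref{defint}, the map $J$ is compatible with restriction to
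$U$ and with isomorphisms of diagrams. We may thus assume that $B=U$ and that
the diagram is standard.

Let $G_0$ be the trivial gerbe on $B$, and put $Q:=P_{G_0}F$ and $N:=H^*(B;Q)$.
By Theorem \ref{main}(2), all periodizations occurring in $J$ are pull-backs of
$Q$. Let $\theta,\hat\theta$ generate the first cohomology of the two circles,
so that $\theta\hat\theta$ is the orientation class of $T$. As $Q$ is homotopy
invariant, Proposition \ref{proj} identifies $J$ with the composition
\[
N\oplus\theta N\ \subseteq\ H^*(T;\Z)\otimes N\xrightarrow{\ \Phi\ }
H^*(T;\Z)\otimes N\xrightarrow{\ \int_{\hat p}\ }N\oplus\hat\theta N.
\]
Here $\Phi$ is induced by the automorphism $P(\phi)$ of $r^*Q$, and
$\int_{\hat p}$ takes the coefficient of $\theta$.

\subsubsection{}
Remove from $T$ a point which lies on neither coordinate circle. On the
complement $T^\circ$ the bundle $\cP$ is trivial. By Theorem \ref{main}(2),
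$P(\phi)$ is therefore the identity over $T^\circ\times B$. So for $x\in N$ the
class $\Phi(x)-x$ restricts to zero over both coordinate circles, and hence
lies in $\theta\hat\theta N$. By the definition of $W$ this means
\[
\Phi(x)=x+\theta\hat\theta\,Wx.
\]
The map $\Phi$ comes from a morphism in $\DD(T\times B)$, so it is linear over
$H^*(T;\Z)$. In particular $\Phi(\theta y)=\theta\Phi(y)=\theta y$ for
$y\in N$. We conclude that
\[
J(x+\theta y)=\pm y\pm\hat\theta\,Wx.
\]
Since $W$ is bijective by Theorem \ref{main}(3), so is $J$. \qed

\section{Integration over tori}

This section contains the two proofs postponed above. They do not involve
gerbes.

\subsection{The projection formula}

\subsubsection{}\label{classical}
We use the following fact from ordinary sheaf theory. If $q\colon V\to U$ is a
locally trivial torus bundle of locally compact spaces and $\cF$ is a complex
of abelian sheaves on $U$, then
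\[
Rq_*\Z\otimes^L\cF\to Rq_*q^{-1}\cF
\]
is an isomorphism. For bounded below $\cF$ this is the projection formula
\cite[Prop.~2.6.6]{KS} for the proper map $q$. The general case follows because
$q_*$ has finite cohomological dimension, so that each cohomology sheaf of
either side depends only on a bounded truncation of $\cF$
\cite[I.5.3, I.7.1]{Ha}.

\subsubsection{}\label{pfproj}
We prove Proposition \ref{proj}. The implications (b)$\Rightarrow$(c) and
(d)$\Rightarrow$(a) are trivial.

(a)$\Rightarrow$(b). Let $C$ be homotopy invariant and represent $F$. Take
$U\in\bX$ and put $V:=Y\times_XU$. Every point of $V$ has a basis of
neighbourhoods $Z\times U'$, where $Z$ is a ball and $U'\subseteq U$ is open.
The maps $C(U')\to C(Z\times U')$ are quasi-isomorphisms. Passing to stalks, we
see that $q^{-1}F_U\to F_V$ is a quasi-isomorphism. By \ref{site} we have
$(Rq_*q^*F)_U=Rq_*(F_V)$. So the restriction to $U$ of the map in (b) is the
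isomorphism of \ref{classical} for $\cF=F_U$.

(c)$\Rightarrow$(d). By assumption
$H^*(T\times U;F)=H^*(T;\Z)\otimes H^*(U;F)$. Embed $I$ into $T$ as a retract.
Restriction to $I\times U$ is then surjective on cohomology, and it annihilates
$H^{>0}(T;\Z)\otimes H^*(U;F)$. Hence the split injection
$H^*(U;F)\to H^*(I\times U;F)$ is surjective. \qed

\subsection{Identification of the map $\sigma$}

\subsubsection{}\label{pfint}
We prove Lemma \ref{int}. By the K\"unneth decomposition in \ref{defint},
integration over $T$ is, up to a universal sign, the iterated integration over
its two factors. So it suffices to show that $\tau$ represents integration over
$\TT$, up to a universal sign, for every homotopy invariant model. One then
applies this to $C(\TT\times-)$ and to $C$.

First consider the constant sheaf $\Z$ over the point. For a locally compact
space $V$ let $R(V)$ be the complex of sections of the cosimplicial Godement
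resolution of $\Z$ on $V$. It is torsion-free and functorial in $V$. Thus $R$
is a model of $\Z$, and it is homotopy invariant by Proposition \ref{proj}. In
the derived category of abelian groups, the map
\[
\tau_R\colon R(\TT)\to SR(*)[-1]\simeq\Z[-1]
\]
is determined by its effect on $H^1$. Given a cocycle $\xi\in R^1(\TT)$, write
$e^*\xi=dg$ with $g\in R^0(I)$. By \eqref{stokes}, $\tau_R\,\xi=s\,dg$ is
cohomologous to the integer $i_1^*g-i_0^*g$. This integer is the monodromy of
the $\Z$-torsor of local primitives of $\xi$. Hence $\tau_R$ is, up to sign,
evaluation on the fundamental class of $\TT$.

\subsubsection{}
Now let $C$ be a model of $F\in\DD_h(X)$. The complex of presheaves
$R\otimes C$ also represents $F$. Choose a stalkwise quasi-isomorphism
$R\otimes C\to C'$ to a model. It gives cross products
$R(Z)\otimes C(U)\to C'(Z\times U)$ which are natural in $Z$ and $U$. By this
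naturality the square
\[
\begin{CD}
R(\TT)\otimes C @>>> SC'(\TT\times-)\\
@V{\tau_R\otimes\id}VV @VV{\tau}V\\
SR(*)[-1]\otimes C @>>> SC'[-1]
\end{CD}
\]
commutes. The upper map represents the isomorphism of Proposition
\ref{proj}(b) for $\TT\times X\to X$. The lower map represents the identity of
$F[-1]$, since its restriction along $\Z\xrightarrow{\sim}SR(*)$ is the shift
of the equivalence $C\to C'\to SC'$. Up to sign, the left map is evaluation on
the fundamental class, tensored with $F$. Comparing with \ref{defint}, we see
that $\tau$ represents integration over $\TT$ up to the same sign. \qed

\end{document}
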